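\documentclass[final,1p,times,authoryear]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\wM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}[1]{\langle#1\rangle}
\DeclareMathOperator{\lE}{le}
\DeclareMathOperator{\LL}{L}

\begin{document}

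\begin{frontmatter}

\title{Order filtrations on pieces of a $V$-filtration by bigraded saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rottner and Schulze showed that the order filtration on a piece of a
$V$-filtration is computable whenever it is good, in the general setting of two
weight filtrations on a PBW-reduction-algebra. We give a short, self-contained
proof under fewer hypotheses. After homogenizing for both weights at once, only
saturations, intersections and membership tests over a single algebra are
needed. We also give a short proof of their Buchberger criterion and show how to
compute PBW-reduction data from a finite presentation.
\end{abstract}

\begin{keyword}
Gröbner basis \sep D-module \sep Hodge module \sep Rees module
\MSC[2010] 13P10 \sep 14F10 \sep 16W70
\end{keyword}

\end{frontmatter}

\section*{Introduction}

Several functors on the mixed Hodge modules of \cite{Saito} are built from the
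filtration that the Hodge filtration induces on a piece of a $V$-filtration. To
compute it on an arbitrary smooth variety, \cite{RS} introduced
PBW-reduction-algebras (see also \citealp{Rottner}) and posed the problem as
follows. Such an algebra $A$ carries two weight filtrations $F^\bv_\bullet A$ and
$F^\bw_\bullet A$, which model the $V$-filtration and the order filtration. A
finitely presented $A$-module $M$ inherits a filtration $F_\bullet M$ from
$F^\bw_\bullet A$. Given a finitely generated $F^\bv_0A$-submodule $V\subseteq M$,
one asks for generators of $F_\bullet V=V\cap F_\bullet M$. Their main result is
that these can be computed if $F_\bullet V$ is good and the weights satisfy a
list of hypotheses \citep[Algorithm~4.12]{RS}. Later algorithms of \cite{Blanco}
and \cite{LP} compute such a filtration level by level, in the special case of
the graph embedding of a polynomial.

The proof of Rottner and Schulze begins with a Buchberger criterion. It then
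develops Gröbner bases for non-well-orderings, presents $F^\bv_0A$ and
$\operatorname{Gr}^\bw\!A$ as PBW-reduction-algebras, and transfers submodules of
bounded $\bv$-degree to free $F^\bv_0A$-modules. Its stopping criterion compares
intersections of associated graded modules.

In this article we prove their result (see Theorem~\ref{main}) with none of these
steps except the first, for which we give a short argument (see
Proposition~\ref{buchberger}). The generators of $V$ define an obvious good
filtration $U_\bullet$ on $V$. We approximate $F_pV$ by $U_{p+k}\cap F_pM$, for
all $p$ at once. As soon as two consecutive values of $k$ give the same
approximation, it is exact (see Lemma~\ref{stop}). To compute it we homogenize
with two central variables, $y$ for $\bv$ and $z$ for $\bw$. This turns $M$ into
a bigraded module $\wM$, in which the generators of $V$ generate a submodule $N$.
The $k$th approximation is the part of $\bv$-degree zero of
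\[
 N\cap(z^k\wM:y^\infty)
\]
(see Lemma~\ref{formula}). Computing over the homogenized algebra requires a
PBW-reduction datum. Rottner and Schulze compute such data in special cases and
otherwise assume that they are available. We obtain them from any finite
presentation (see Proposition~\ref{completion}). Of the hypotheses in
\cite[Assumptions~3.1 and~4.1]{RS} we keep only~3.1(5), and we do not need their
inclusion $F^\bw_0A\subseteq F^\bv_0A$. We make no claim about running times.

Our tools have well-known origins. Homogenization of differential operators was
developed by \cite{CN} and \cite{OT}, among others. Rees constructions for
$\mD$-modules with both an order filtration and a $V$-filtration appear in
\cite{GO} and \cite{Arcadias}. Proposition~\ref{completion} combines the overlap
argument of \cite{Bergman} with the closure under right multiplication of
\cite{KRW}, and its tests of type~(a) come from the non-degeneracy conditions of
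\cite{Levandovskyy}. Gröbner bases over much larger classes of rings are treated
by \cite{Apel} and \cite{CM}, and we claim no novelty for the methods of
Section~\ref{sec:gb}. Elimination and saturation are done as in the commutative
case \citep{GP}. All of this is proved below in the form in which it is used.
The only result we quote is Dickson's lemma.

\section{Gröbner bases from a finite presentation}\label{sec:gb}

Modules are left modules. For a ring $R$ and a finite set $E$, the free module
$R^E$ has the basis $(e)$, $e\in E$. We work over a field $\K$. In algorithmic
statements, arithmetic and equality in $\K$ and all given orderings are
understood to be effective. Dickson's lemma states that every increasing chain of
subsets of $\NN^n\times E$ that are stable under addition of $\NN^n$ becomes
stationary. We write $\vee$ for the componentwise maximum.

\subsection{Computing PBW-reduction data}

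Let $T=\K\ideal{x_1,\dots,x_n}$ be the free algebra, and let $P\subseteq T$ be
the span of the \emph{standard monomials}
$x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. Fix a well-ordering $\prec$ on
$\NN^n$ that is compatible with addition. The \emph{exponent} of a word counts
how often each letter occurs. The \emph{leading exponent} $\lE(f)$ of $f\in T$ is
the largest exponent of a word in $f$, and $\lE(0)$ is smaller than every
exponent. We compare words first by exponent and then lexicographically. This is
a well-ordering $<$ compatible with multiplication on both sides.

\begin{dfn}[\citealp{RS}]
A \emph{commutation system} is a set $S$ of elements
\[
 s_{ij}=x_jx_i-c_{ij}x_ix_j-d_{ij},\qquad 1\le i<j\le n,
\]
with $c_{ij}\in\K^*$, $d_{ij}\in P$ and $\lE(d_{ij})\prec\lE(x_ix_j)$. For a
finite set $I\subseteq P\setminus\{0\}$ put $\LL(I)=\lE(I)+\NN^n$. We call
$(T,S,I,\prec)$ a \emph{PBW-reduction datum} of $A=T/\ideal{S\cup I}$, and $A$ a
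\emph{PBW-reduction-algebra}, if $\lE(p)\in\LL(I)$ for every nonzero $p\in P$ in
the two-sided ideal $\ideal{S\cup I}$.
\end{dfn}

A nonstandard word contains a \emph{descent}, that is, a factor $x_jx_i$ with
$i<j$. Repeatedly replacing the leftmost descent by $c_{ij}x_ix_j+d_{ij}$ defines
a linear \emph{straightening} map $\rho\colon T\to P$. Induction on $<$ shows,
for every word $u$ of exponent $\alpha$:
\begin{itemize}
\item[(R1)] $\rho(u)$ is a nonzero multiple of $x^\alpha$ plus terms of smaller
exponent.
\item[(R2)] $u-\rho(u)$ is a linear combination of products $u_1su_2$, with
$s\in S$ and words $u_1,u_2$, whose largest word is at most $u$.
\end{itemize}
In particular $\lE(\rho(x^\alpha g))=\alpha+\lE(g)$ for $g\in I$. So we can
\emph{divide} $p\in P$ by $I$: we cancel leading terms by multiples of the
elements $\rho(x^\alpha g)$ until the \emph{remainder} is zero or has its leading
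exponent outside $\LL(I)$. For a PBW-reduction datum it follows that the
$x^\alpha$ with $\alpha\notin\LL(I)$ form a basis of $A$. Expansion in this basis
is effective and does not raise leading exponents.

\begin{dfn}
The \emph{test elements} $t$ of $(S,I)$ and their \emph{bounds} $\mu$ are
\begin{itemize}
\item[(a)] $t=x_ks_{ij}-s_{jk}x_i$ with $\mu=\lE(x_ix_jx_k)$, for $i<j<k$;
\item[(b)] $t=gx_i-c\,x_ig$ with $\mu=\lE(x_ig)$, for $g\in I$ and $1\le i\le n$;
\item[(c)] $t=x^{\mu-\lE(g)}g-c\,x^{\mu-\lE(g')}g'$ with
$\mu=\lE(g)\vee\lE(g')$, for $g,g'\in I$.
\end{itemize}
In (b) and (c) we use (R1) to choose $c\in\K^*$ such that $\lE(\rho(t))\prec\mu$.
\end{dfn}

The last inequality also holds in (a). There the part of $t$ of exponent $\mu$ is
$c_{jk}x_jx_kx_i-c_{ij}x_kx_ix_j$, and both terms straighten to
$c_{ij}c_{ik}c_{jk}x_ix_jx_k$ plus terms of smaller exponent.

\begin{prp}\label{completion}
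If $\rho(t)$ leaves remainder zero on division by $I$ for every test element $t$,
then $(T,S,I,\prec)$ is a PBW-reduction datum. For any finite $I$, a
PBW-reduction datum of $T/\ideal{S\cup I}$ is computable.
\end{prp}

\begin{proof}
The second claim follows from the first. Adjoining a nonzero remainder to $I$
preserves the ideal and enlarges $\LL(I)$, and by Dickson's lemma this can happen
only finitely often.

For words $u,u'$, call $ufu'$ an \emph{$S$-product} if $f\in S$ and an
\emph{$I$-product} if $f\in I$. For $\gamma\in\NN^n$ we define vector spaces
\[
 J_{\prec\gamma}\subseteq\Sigma_\gamma\subseteq J_\gamma .
\]
The outer two are spanned by the products of either kind with leading exponent
$\prec\gamma$ and $\preceq\gamma$, respectively. The middle one is spanned by
$J_{\prec\gamma}$ and the $S$-products with leading exponent $\gamma$.
Multiplication on either side by a word of exponent $\beta$ maps each space into
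its counterpart for $\gamma+\beta$. By (R2) we have $f-\rho(f)\in\Sigma_\gamma$
whenever $\lE(f)\preceq\gamma$. The hypothesis therefore gives
\begin{equation}\label{tests}
 \rho(t)\in J_{\prec\mu}\quad\text{and}\quad t\in\Sigma_\mu
\end{equation}
for every test element $t$ with bound $\mu$.

\emph{Step 1: Modulo $\Sigma_\gamma$, the $I$-products with leading exponent
$\gamma$ agree up to factors in $\K^*$.} Write $\sim$ for this relation and let
$ugu'$ be such a product. The tests (b) move the letters of $u'$ past $g$, so
$ugu'\sim uu'g$. Straightening $uu'$ gives $uu'g\sim x^{\gamma-\lE(g)}g$. Finally
the test (c), multiplied on the left by $x^{\gamma-\mu}$, relates the products
for two different elements $g,g'\in I$.

\emph{Step 2: $\Sigma_\gamma\cap P\subseteq J_{\prec\gamma}$.} For a word $m$ of
exponent $\gamma$, let $\Sigma_{<m}$ be spanned by $J_{\prec\gamma}$ and the
$S$-products with largest word less than $m$. Two distinct $S$-products with
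largest word $m$ come from two descents in $m$. We claim that their difference
lies in $\Sigma_{<m}$. If the descents are disjoint, then up to words on the left
and right the difference is
\[
 s\,u\,l'-l\,u\,s'=s\,u\,r'-r\,u\,s',
\]
where $s=l-r$ and $s'=l'-r'$ are in $S$ and have largest words $l$ and $l'$. The
right hand side has the required form. If the descents overlap, then up to words
on the left and right the difference is a test element $t$ of type (a). All words
of $t$ are less than $x_kx_jx_i$. So the claim follows from (R2) for $t-\rho(t)$
and from \eqref{tests} for $\rho(t)$.

Now let $q\in\Sigma_\gamma\setminus J_{\prec\gamma}$. Write $q$ modulo
$J_{\prec\gamma}$ as a combination of $S$-products such that the largest word $m$
in these products is as small as possible. By the claim and minimality, $q$ is
congruent modulo $\Sigma_{<m}$ to a nonzero multiple of a single $S$-product with
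largest word $m$. So the nonstandard word $m$ occurs in $q$, and $q\notin P$.

\emph{Step 3.} Let $0\ne p\in\ideal{S\cup I}\cap P$ and take $\gamma$ minimal
with $p\in J_\gamma$. Then $p\notin\Sigma_\gamma$ by Step~2. By Step~1 there are
$c\in\K^*$, $g\in I$ and $\alpha$ with $\alpha+\lE(g)=\gamma$ and
\[
 p-c\,\rho(x^\alpha g)\in\Sigma_\gamma\cap P\subseteq J_{\prec\gamma}.
\]
Hence $\lE(p)=\gamma\in\LL(I)$.
\end{proof}

\subsection{The Buchberger criterion and operations on submodules}

In this subsection $A$ is a PBW-reduction-algebra, and $\prec$ is a well-ordering
on $\NN^n\times E$ compatible with addition of $\NN^n$. For each $e\in E$ we are
given a datum $(T,S_e,I_e,\prec_e)$ of $A$, where $\prec_e$ is the restriction of
$\prec$ to the component $e$. Differences and maxima of exponents are taken
within one component.

Call $(\alpha,e)$ \emph{irreducible} if $\alpha\notin\LL(I_e)$. The corresponding
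monomials $x^\alpha(e)$ form a basis of $A^E$. This defines
$\lE(m)\in\NN^n\times E$ for $0\ne m\in A^E$. Straightening and division show
that
\begin{equation}\label{lead}
 \lE(x^\alpha m)\preceq\alpha+\lE(m),\quad
 \text{with equality exactly if $\alpha+\lE(m)$ is irreducible.}
\end{equation}

\begin{dfn}[\citealp{RS}]
Let $G\subseteq A^E\setminus\{0\}$ be a finite set generating the submodule $N$,
and put $\LL(G)=\lE(G)+\NN^n$.
\begin{enumerate}
\item A \emph{normal form} of $m\in A^E$ is an element $r$ with $r=0$ or
$\lE(r)\notin\LL(G)$ such that $m-r$ is a linear combination of elements
$x^\alpha g$ with $g\in G$ and $\alpha+\lE(g)\preceq\lE(m)$. We call $G$ a
\emph{Gröbner basis} if $0$ is a normal form of every $m\in N$.
\item Let $g,g'\in G$ have their leading exponents in the same component $e$, and
let $p\in I_e$. The \emph{$s$-polynomials} of the pairs $(g,g')$ and $(g,p)$ are
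\begin{align*}
 &x^{\mu-\lE(g)}g-c\,x^{\mu-\lE(g')}g'
   &&\text{with $\mu=\lE(g)\vee\lE(g')$, provided $\mu$ is irreducible,}\\
 &x^{\mu-\lE(g)}g &&\text{with $\mu=\lE(g)\vee(\lE(p),e)$.}
\end{align*}
Here $c\in\K^*$ is chosen so that the leading terms cancel.
\end{enumerate}
\end{dfn}

By \eqref{lead}, a normal form can be computed by cancelling leading terms, and
every $s$-polynomial has leading exponent $\prec\mu$. If $G$ is a Gröbner basis,
then $\lE(m)\in\LL(G)$ for all $0\ne m\in N$. In this case $0$ is the only normal
form of an element of $N$.

\begin{prp}[{\citealp[Proposition~1.28]{RS}}]\label{buchberger}
The set $G$ is a Gröbner basis if and only if $0$ is a normal form of every
$s$-polynomial.
\end{prp}

\begin{proof}
Necessity is clear. For the converse let $N_\gamma$ and $N_{\prec\gamma}$ be
spanned by the $x^\alpha g$, $g\in G$, with $\alpha+\lE(g)\preceq\gamma$ and
$\alpha+\lE(g)\prec\gamma$, respectively. Straightening with $S_e$, where $e$ is
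the component of $\lE(g)$, gives
\[
 x^\beta x^\alpha g\in\K^*x^{\alpha+\beta}g+N_{\prec\alpha+\beta+\lE(g)},
 \qquad\text{and so}\qquad
 x^\beta N_{\prec\gamma}\subseteq N_{\prec\beta+\gamma}.
\]
By hypothesis each $s$-polynomial lies in its space $N_{\prec\mu}$.

Consider $x^\alpha g$ with $\alpha+\lE(g)=\gamma$. If $\gamma$ is reducible, then
$\gamma\in\mu+\NN^n$ for some pair $(g,p)$. Multiplying its $s$-polynomial by
$x^{\gamma-\mu}$ gives $x^\alpha g\in N_{\prec\gamma}$. If $\gamma$ is
irreducible and also $\gamma=\alpha'+\lE(g')$, then $\mu=\lE(g)\vee\lE(g')$ is
irreducible. The same multiplication for the pair $(g,g')$ shows that
$x^\alpha g$ and $x^{\alpha'}g'$ are proportional modulo $N_{\prec\gamma}$.

Given $0\ne m\in N$, take $\gamma$ minimal with $m\in N_\gamma$. By the above,
$\gamma$ is irreducible and $m\in\K^*x^\alpha g+N_{\prec\gamma}$ with
$\alpha+\lE(g)=\gamma$. So $\lE(m)=\gamma$ by \eqref{lead}, and $0$ is a normal
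form of $m$.
\end{proof}

\begin{cor}\label{basics}
Let $A=T/\ideal{S\cup I}$ for a commutation system $S$ and any finite set
$I\subseteq P$. Let $N$ and $N'$ be submodules of a finitely presented
$A$-module, given by generators, and let $h\in A$ be central. Then one can
\begin{enumerate}
\item decide membership in $N$ and express members of $N$ in its generators,
\item compute generators of $N\cap N'$,
\item compute generators of
$N:h^\infty=\{m\mid h^jm\in N\text{ for some }j\ge0\}$, together with one
exponent $j$ that works for all of them.
\end{enumerate}
\end{cor}

\begin{proof}
Passing to preimages, we may assume that the ambient module is $A^E$. Compute a
datum of $A$ by Proposition~\ref{completion}. Use it in every component, and
order $\NN^n\times E$ by comparing components first. By Dickson's lemma every
submodule contains a finite set $G$ such that $\LL(G)$ contains all its leading
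exponents. Taking normal forms shows that $G$ generates it. So $A^E$ is
Noetherian.

Adjoin nonzero normal forms of $s$-polynomials to the generators of $N$ for as
long as they occur. This stops by Dickson's lemma, and it yields a Gröbner basis
by Proposition~\ref{buchberger}. Normal forms now give~(1), if we keep track of
coefficients.

Next we compute $\varphi^{-1}(N)$ for an $A$-linear map
$\varphi\colon A^D\to A^E$. It is the intersection of $A^D$ with the submodule of
$A^E\oplus A^D$ generated by $N$ and the graph of $\varphi$. Put the components
in $D$ below those in $E$. Then the elements of a Gröbner basis that lie in $A^D$
generate this intersection.

If $\varphi$ has image $N'$, then $N\cap N'=\varphi(\varphi^{-1}(N))$, which
gives~(2). For~(3), take iterated preimages of $N$ under multiplication by $h$
until two consecutive ones agree. This happens because $A^E$ is Noetherian, and
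the chain is constant from then on.
\end{proof}

\section{Homogenization with respect to two weight vectors}\label{sec:hom}

In this section $A=T/\ideal{S\cup I}$ is as in Corollary~\ref{basics}, and
$M=A^E/L$, where $L$ is generated by the classes of a finite set
$L'\subseteq T^E$.

Let $\bv,\bw\in\ZZ^n$ and give $x_i$ the \emph{bidegree} $(\bv_i,\bw_i)$. We call
the two entries of a bidegree the $\bv$-degree and the $\bw$-degree, and we
compare bidegrees componentwise. We assume that $\bv$ and $\bw$ are \emph{weight
vectors}, which means that all words in $d_{ij}$ have bidegree at most that of
$x_ix_j$. The classes of the words of $\bv$-degree at most $p$ span $F^\bv_pA$,
and likewise for $\bw$. A shift vector $\bs\in\ZZ^E$ defines the filtrations
\[
 F_pA^E=\bigoplus_{e\in E}F^\bw_{p-\bs_e}A\cdot(e),\qquad F_pM=(F_pA^E+L)/L .
\]

\subsection{Homogenized algebras and modules}

Fix $d\in\ZZ$ and give $(e)$ the bidegree $(-d,\bs_e)$. Let $y$ and $z$ be new
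variables of bidegrees $(1,0)$ and $(0,1)$. Suppose that all terms of an element
of $T$ or $T^E$ have bidegree at most $\delta$. To \emph{homogenize it to
bidegree $\delta$} is to multiply each term on the left by the monomial $y^az^b$
that raises its bidegree to $\delta$.

\begin{dfn}\label{hom}
Homogenize each $s_{ij}$ to the bidegree of $x_ix_j$, and each element of $I$ and
$L'$ to any sufficiently large bidegree.
\begin{enumerate}
\item The bigraded algebra $H$ is the quotient of $\K\ideal{y,z,x_1,\dots,x_n}$
by the homogenized elements of $S\cup I$ and the commutators that make $y$ and
$z$ central.
\item Let $L_0\subseteq H^E$ be generated by the homogenized elements of $L'$. We
define the bigraded $H$-module $\wM=H^E/(L_0:(yz)^\infty)$.
\item We write $\eps$ for each of the maps $H\to A$, $H^E\to A^E$ and $\wM\to M$
that set $y=z=1$.
\end{enumerate}
\end{dfn}

Order the monomials $y^az^bx^\alpha$ first by $\alpha$, using $\prec$, and then
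lexicographically by $(a,b)$. For this well-ordering the commutators and the
homogenized $s_{ij}$ form a commutation system. So Corollary~\ref{basics} applies
to $H$. In particular a finite presentation of $\wM$ is computable.

\begin{lem}\label{dehom}
The map $\eps\colon\wM\to M$ is injective on each bigraded piece $\wM_{j,p}$, and
$F_pM=\bigcup_{j\ge0}\eps(\wM_{j,p})$.
\end{lem}

\begin{proof}
The space $\eps(\wM_{j,p})$ is spanned by the classes of the terms $u(e)$ of
bidegree at most $(j,p)$, where $u$ is a word in $x_1,\dots,x_n$. This gives the
second claim.

Let $m\in H^E$ be homogeneous with image zero in $M$. Since
$H/\ideal{y-1,z-1}=A$, we have
\[
 m=l+(y-1)a+(z-1)b\qquad\text{with $l\in L_0$ and $a,b\in H^E$.}
\]
For large $r$, the bidegree $\delta=\deg(m)+(r,r)$ strictly exceeds in both
entries the bidegrees of all homogeneous parts of $m$, $l$, $a$ and $b$. Multiply
each homogeneous part of the equation by the monomial in $y,z$ that raises it to
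bidegree $\delta$, and add the results. The contributions of $ya$ and $a$ cancel,
as do those of $zb$ and $b$. Since $L_0$ is bigraded, we get $(yz)^rm\in L_0$. So
$m$ is zero in $\wM$.
\end{proof}

\subsection{Generators in \texorpdfstring{$\bv$}{v}-degree zero}

For a bigraded space $C$ write $C_{j,*}=\bigoplus_pC_{j,p}$. The next proof uses
the familiar pigeonhole bound for minimal solutions of a linear Diophantine
equation (cf.\ \citealp{Lambert}).

\begin{lem}\label{zero}
From generators of a bigraded submodule $C\subseteq\wM$ one can compute finitely
many homogeneous generators of the $H_{0,*}$-module $C_{0,*}$.
\end{lem}

\begin{proof}
Replace the generators by their homogeneous parts. A generator $c$ of
$\bv$-degree $-j$ contributes $H_{j,*}c$ to $C_{0,*}$. Put
$r=\max\{1,|j|,|\bv_1|,\dots,|\bv_n|\}$. It suffices to show that $H_{j,*}$ is
generated over $H_{0,*}$ by the words in $y,z,x_1,\dots,x_n$ of $\bv$-degree $j$
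and length at most $2r$.

Let $u$ be a longer word of $\bv$-degree $j$. Remove its letters one at a time.
Whenever the remaining letters have nonzero total $\bv$-degree, remove one whose
$\bv$-degree has the same sign as this total. The total then stays in $[-r,r]$,
so it takes some value twice. The letters removed in between form a nonempty word
$u'$ of $\bv$-degree $0$. The other letters form a word $u''$ of $\bv$-degree $j$
whose exponent is smaller than that of $u$. By (R1), $u$ equals in $H$ a multiple
of $u'u''$ plus a combination of words of smaller exponent. These words have
$\bv$-degree $j$, since the commutation relations are homogeneous. Induction on
the exponent finishes the proof.
\end{proof}

\section{The induced filtration on an
\texorpdfstring{$F^\bv_0A$}{F0A}-submodule}\label{sec:main}

We keep the notation of Section~\ref{sec:hom} and put $B=F^\bv_0A$ and
$F_pB=B\cap F^\bw_pA$. Let $V\subseteq M$ be the $B$-submodule generated by the
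classes of a finite set $V'\subseteq T^E$, and let $F_pV=V\cap F_pM$. A bar
denotes classes in $M$. The filtration $F_\bullet V$ is \emph{good} if there are
finitely many $g_i\in A^E$ and $t_i\in\ZZ$ such that
\begin{equation}\label{good}
 F_pV=\sum_iF_{p-t_i}B\cdot\overline{g_i}\qquad\text{for all }p\in\ZZ .
\end{equation}
Our only hypothesis on the two weight vectors is the following. It is implied by
\cite[Assumption~3.1(5)]{RS}, which asks the same with standard monomials in
place of words.

\begin{ass}\label{ass}
For every $p$, the space $F_pB$ is spanned by the classes of the words of
bidegree at most $(0,p)$. In other words, $F_pB=\eps(H_{0,p})$.
\end{ass}

\begin{exa}[{\citealp[Remark~2.7]{RS}}]
Let $A=\bigoplus_\beta\mathcal O(X)\theta^\beta$ be the ring of differential
operators on a smooth affine variety $X$ with a global coordinate system. Let
$\bw$ define the order filtration and let $\bv$ be any weight vector. By
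straightening, an element of $F_pB$ is a combination of standard monomials
$x^\alpha\theta^\beta$ of $\bv$-degree at most $0$. The terms with $|\beta|>p$
add up to zero, because the sum is direct. So Assumption~\ref{ass} holds.
\end{exa}

\subsection{Approximations and a stopping criterion}

Choose the integer $d$ of Section~\ref{sec:hom} and an integer $q$ so large that
all terms of the elements of $V'$ have bidegree at most $(0,q)$. Homogenize these
elements to bidegree $(0,q)$, and let $N\subseteq\wM$ be the $H$-submodule that
they generate. By Assumption~\ref{ass},
\[
 U_p:=\eps(N_{0,p})=\sum_{g\in V'}F_{p-q}B\cdot\overline g .
\]
These spaces increase with $p$, their union is $V$, and
$F_iB\cdot U_p\subseteq U_{i+p}$. For $k\ge1$ consider the condition
\begin{equation}\label{crit}
 U_{p+k}\cap F_pM\subseteq U_{p+k-1}\qquad\text{for all }p\in\ZZ .
\end{equation}

\begin{lem}\label{stop}
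If \eqref{crit} holds, then $F_pV=U_{p+k}\cap F_pM$ for all $p$. If $F_\bullet V$
is good, then \eqref{crit} holds for all large $k$.
\end{lem}

\begin{proof}
Assume \eqref{crit} and let $m\in F_pV$. Then $m\in U_r$ for some $r$. If
$r>p+k$, then $m\in U_r\cap F_{r-k}M\subseteq U_{r-1}$. Repeating this step gives
$m\in U_{p+k}$.

Now assume \eqref{good}. For large $k$ each $\overline{g_i}$ lies in
$U_{t_i+k-1}$. Then $F_pV\subseteq U_{p+k-1}$ for all $p$, which implies
\eqref{crit}.
\end{proof}

\begin{lem}\label{formula}
For $k\ge1$ the bigraded submodule $C=N\cap(z^k\wM:y^\infty)$ of $\wM$ satisfies
\[
 \eps(C_{0,p+k})=U_{p+k}\cap F_pM\qquad\text{for all }p\in\ZZ .
\]
Condition \eqref{crit} holds if and only if $C_{0,*}\subseteq zN$.
\end{lem}

\begin{proof}
Let $c\in N_{0,p+k}$. By Lemma~\ref{dehom}, $\eps(c)\in F_pM$ if and only if
$\eps(c)=\eps(m)$ for some $j\ge0$ and $m\in\wM_{j,p}$. Both $y^jc$ and $z^km$
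have bidegree $(j,p+k)$. So by the same lemma this equation is equivalent to
$y^jc=z^km$. Such $j$ and $m$ exist exactly if $c\in C$, which proves the first
claim. Injectivity of $\eps$ on $\wM_{0,p+k}$ also shows that
$\eps(c)\in U_{p+k-1}$ if and only if $c\in zN_{0,p+k-1}$. This proves the second
claim.
\end{proof}

\subsection{Computing generators of the filtration}

The two lemmas translate directly into an algorithm.

\begin{alg}[Generators of the filtration $F_\bullet V$]\label{algo}\leavevmode
\begin{algorithmic}[1]
\REQUIRE An algebra $A=T/\ideal{S\cup I}$ as in Corollary~\ref{basics}, weight
vectors $\bv,\bw$ satisfying Assumption~\ref{ass}, finite sets
$L',V'\subseteq T^E$ and a shift vector $\bs\in\ZZ^E$.
\ENSURE Finitely many $t_i\in\ZZ$ and $g_i\in F_{t_i}A^E$ satisfying
\eqref{good}.
\STATE Choose $d$ and $q$, and construct $H$, $\wM$ and $N$.
\FOR{$k=1,2,\dots$}
\STATE Compute $C:=N\cap(z^k\wM:y^\infty)$ and $j\ge0$ with
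$y^jC\subseteq z^k\wM$.
\STATE Compute homogeneous $H_{0,*}$-generators $c_i$ of $C_{0,*}$, and write
their bidegrees as $(0,t_i+k)$.
\IF{all $c_i$ lie in $zN$}
\STATE Find $m_i\in H^E$ of bidegree $(j,t_i)$ with $y^jc_i=z^km_i$ in $\wM$.
\RETURN the integers $t_i$ and the elements $g_i:=\eps(m_i)\in A^E$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{alg}

\begin{thm}\label{main}
Algorithm~\ref{algo} terminates if and only if $F_\bullet V$ is good. Its output
then satisfies
\[
 F_pV=\sum_iF_{p-t_i}B\cdot\overline{g_i}
     =\sum_iF_{p-\deg_{\bw[\bs]}(g_i)}B\cdot\overline{g_i}
 \qquad\text{for all }p\in\ZZ,
\]
where $\deg_{\bw[\bs]}(g)=\inf\{t\mid g\in F_tA^E\}$ and $F_\infty B=B$.
\end{thm}

\begin{proof}
Every step is effective by Corollary~\ref{basics}, applied to $H$, and
Lemma~\ref{zero}. To find $m_i$, take any solution given by
Corollary~\ref{basics}(1) and keep its part of bidegree $(j,t_i)$.

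By Lemma~\ref{formula} the algorithm stops at the first $k$ that satisfies
\eqref{crit}. By Lemma~\ref{stop} there is such a $k$ if $F_\bullet V$ is good.
Conversely, suppose that the algorithm stops at $k$. Then $g_i\in F_{t_i}A^E$ and
$\overline{g_i}=\eps(c_i)$. Lemmas~\ref{stop} and~\ref{formula} and
Assumption~\ref{ass} give
\[
 F_pV=U_{p+k}\cap F_pM=\eps(C_{0,p+k})
 =\sum_i\eps(H_{0,p-t_i}\,c_i)=\sum_iF_{p-t_i}B\cdot\overline{g_i}.
\]
In particular $F_\bullet V$ is good. Replacing $t_i$ by
$\deg_{\bw[\bs]}(g_i)\le t_i$ can only enlarge the summands, and they remain
inside $F_pV$. This gives the second equality.
\end{proof}

\end{document}
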